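# A short proof that best-response dynamics converges fast in Tullock contests with convex costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh (2023) proved that randomized best-response dynamics converges quickly in Tullock contests with $n\ge 3$ identical agents and convex costs. We give a short, self-contained proof. It uses one invariant set and one potential, which contracts in expectation at every step taken in that set. The proof also gives a better bound. Under uniform selection, the main term falls from $n^2\log n\cdot\log\frac{nK}{\varepsilon\delta}$ to $n\log\frac{n}{\varepsilon\delta}$, with no dependence on the Lipschitz constant $K$ of the cost.

## 1. Introduction

### The model

There are $n\ge3$ agents. An agent who produces $z\ge 0$ while the others produce $s$ in total (she *faces* $s$) has utility
$$u(z,s)=\frac{z}{z+s}-C(z),\qquad u(0,0)=\frac1n .$$
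The cost $C$ is convex, differentiable and nondecreasing, with $C(0)=0$. As in [6], the unit of output is chosen so that
$$C'(1)=\frac{n-1}{n^2},$$
which makes $\mathbf 1=(1,\dots,1)$ the equilibrium. (In [6] the cost is written $C=\frac{n-1}{n^2}c$.)

For $s>0$, let $b(s)$ be the unique maximizer of $u(\cdot,s)$. There is no best response to $0$, so by convention $b(0)=a$ for a fixed $a\in(0,1)$.

The dynamics starts from any profile $x(0)\in[0,\infty)^n$. At step $t=0,1,\dots$, one agent $i_t$, who faces $s_t$, replaces her output by $b(s_t)$. This produces $x(t+1)$. Conditionally on the past, every agent other than the previous mover is selected with probability at least $L>0$. In particular $L\le 1/(n-1)$, and uniform selection has $L=1/n$.

A profile is an *$\varepsilon$-equilibrium* if every agent's utility is at least $1-\varepsilon$ times her utility from any deviation.

### Previous results

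For linear costs, Ewerhart [5] found a best-response potential. Ghosh and Goldberg [7] combined it with coordinate descent. For uniform selection they proved that an $\varepsilon$-equilibrium is reached with probability $1-\delta$ within $O(n\log\frac n{\varepsilon\delta})$ steps, plus a doubly logarithmic term for the initial profile.

For convex costs, the main theorem of Ghosh [6, Theorem 3] gives the bound
$$O\Big(\frac{\log n}{L^2}\log\frac{nK}{\varepsilon\delta}+\frac1{nL}\log\log\frac1{\gamma_G}\Big).\tag{1}$$
Here $K\ge1$ is a Lipschitz constant of $c$ near $1$, and $\gamma_G$ depends on the initial profile. To my knowledge, (1) is the best known bound and the proof in [6] is the only known proof. Elkind, Ghosh and Goldberg [4] later treated different dynamics, such as continuous-time best response.

### What is new

Let $\gamma$ be the smallest positive number among $a$, the initial outputs $x_i(0)$, and the responses $b(x_i(0))$. Put
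$$k=\lceil\log_2\log_2(n/\gamma)\rceil .$$

**Theorem.** *Let $\varepsilon,\delta\in(0,1)$. With probability at least $1-\delta$, the profile $x(t)$ is an $\varepsilon$-equilibrium for all*
$$t\ \ge\ \frac{40}{L}\ln\frac{4n}{\varepsilon\delta}+\frac{3k}{nL}.$$

Since $\log_2(n/\gamma)\le\log_2 n\cdot\log_2(4/\gamma)$, this threshold is
$$O\Big(\frac1L\log\frac n{\varepsilon\delta}+\frac1{nL}\log\log\frac4\gamma\Big).$$
The appendix checks that $\gamma\ge\gamma_G$, and corrects a misprint in the formula for $\gamma_G$. So the theorem implies (1) and improves its first term by a factor of at least $(\log n)/L$. For uniform selection, the dependence on $n$ matches the $\Omega(n\log n)$ lower bound in [6].

The main contribution is the simpler proof. The proof of (1) in [6] takes ten lemmas. It reduces the contest to an adversarial "discounted-sum" process. The potential for that process can stall, which forces a case analysis over pairs of steps and a dyadic pigeonhole argument. A separate analysis handles a warm-up phase with three exit conditions.

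We need no auxiliary process. On a suitable invariant set, each move is an exact coordinate minimization of a single convex function, and two short estimates give the rate (Lemma 2). Entry into that set follows from one recurrence for the numbers $s_t$ (Lemma 4). No result from the literature is used.

**Credit for ideas.** The function $\rho$ below is the classical replacement function of aggregative games; see [1, 2]. Potentials obtained by integrating monotone reply functions appear in [3]. Our potential extends Ewerhart's to convex costs. The contraction argument follows the standard analysis of randomized coordinate descent [8], which [7] used for linear costs. Coupon collecting and square-root growth in the initial phase come from [6, 7].

## 2. Best responses

For $s>0$, the marginal utility
$$\mu(z,s)=\frac{s}{(z+s)^2}-C'(z)$$
is continuous and strictly decreasing in $z$, and it is negative for large $z$. Hence $\mu(b(s),s)\le0$, with equality if $b(s)>0$. Also, $\mu(z,s)\le0$ implies $b(s)\le z$, and $\mu(z,s)\ge0$ implies $b(s)\ge z$. In particular $b(n-1)=1$.

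The continuous function $4zC'(z)$ is at most $1$ at $z=1$ and at least $1$ at $z=n/2$. Fix
$$M\in[1,n/2]\quad\text{with}\quad C'(M)=\frac1{4M}.$$
Write $F(s)=s+b(s)$ for the total output after a response to $s$.

**Lemma 1.**

(a) *$b(s)\le M$ for all $s$, and $b(s)\ge\sqrt{Ms}$ for $s\le M$. In particular $F(M)=2M$.*

(b) *$b$ is nonincreasing on $[M,\infty)$.*

(c) *$F(r)-F(s)\ge (r-s)/2$ whenever $0<s\le r$.*

*Proof.* (a) The case $s=0$ is clear, so let $s>0$. Since $(M+s)^2\ge4Ms$, we have $\mu(M,s)\le0$. If $s\le M$, then $z=\sqrt{Ms}$ lies in $[s,M]$, so $\mu(z,s)\ge s/(2z)^2-C'(M)=0$.

(b) Let $M\le s\le r$ and $z=b(s)\le M$. The function $v\mapsto v/(z+v)^2$ decreases for $v>z$. Hence $\mu(z,r)\le\mu(z,s)\le0$, so $b(r)\le z$.

(c) This is clear if $b(r)\ge b(s)$. Otherwise $b(s)>0$, and
$$\frac r{F(r)^2}\le C'(b(r))\le C'(b(s))=\frac s{F(s)^2}.$$
Therefore $F(r)-F(s)\ge F(r)\big(1-\sqrt{s/r}\big)\ge r-\sqrt{rs}\ge(r-s)/2$. ∎

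## 3. The potential

By Lemma 1(b) and (c),
$$0\le b(s)-b(r)\le\frac{r-s}2\le F(r)-F(s)\qquad(M\le s\le r).\tag{2}$$
So $F$ is a continuous increasing bijection from $[M,\infty)$ to $[2M,\infty)$. Define $\rho:[2M,\infty)\to[0,M]$ by
$$\rho(F(s))=b(s).$$
Thus $\rho$ gives the mover's new output as a function of the *new total*. By (2), $\rho$ is nonincreasing and $1$-Lipschitz. Since $n-1\ge M$ and $b(n-1)=1$, we have $\rho(n)=1$.

For a profile $x$, write $S=\sum_i x_i$. Let
$$D=\{x\in[0,M]^n:\ S\ge2M\}.$$
In $D$ every agent faces at least $M$, so after any move the total is at least $F(M)=2M$. Since also $b\le M$, **the dynamics never leaves $D$**. On $D$ define
$$\Phi(x)=\frac12\sum_{i}(x_i-1)^2+\int_n^S\big(1-\rho(v)\big)\,dv .$$
The motivation is that $\partial\Phi/\partial x_i=x_i-\rho(S)$, which vanishes once agent $i$ has moved. For a linear cost $C(z)=\theta z$ and $S\le1/\theta$, this function is Ewerhart's potential $\theta S^3/3-\sum_{i<j}x_ix_j$, up to sign convention and an additive constant.

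**Lemma 2.** *Let $x\in D$, and let $x^{(i)}$ be the profile after a move by agent $i$. Then $\Phi(x^{(i)})\le\Phi(x)$ for every $i$, and*
$$\sum_i\big(\Phi(x)-\Phi(x^{(i)})\big)\ge\frac{\Phi(x)}4 .$$
*Moreover, $\frac12\|x-\mathbf 1\|_2^2\le\Phi(x)\le n^3/8$.*

*Proof.* Put $d=1-\rho(S)$. The integrand $1-\rho$ is nondecreasing and vanishes at $n$. So the integral in $\Phi$ lies between $0$ and $d(S-n)=d\sum_i(x_i-1)$. Completing the square gives
$$\frac12\|x-\mathbf 1\|_2^2\le\Phi(x)\le\frac12\sum_i(x_i-1+d)^2=\frac12\sum_i\big(x_i-\rho(S)\big)^2.\tag{3}$$
The right side is at most $nM^2/2\le n^3/8$.

Now let $S'$ be the total of $x^{(i)}$. Agent $i$'s new output is $\rho(S')$, so $\Delta:=S-S'=x_i-\rho(S')$. Since $\rho$ is $1$-Lipschitz, $|x_i-\rho(S)|\le2|\Delta|$. Hence
$$\Phi(x)-\Phi(x^{(i)})=\frac{\Delta^2}2+\int_{S'}^{S}\big(\rho(S')-\rho(v)\big)\,dv\ \ge\ \frac{\Delta^2}2\ \ge\ \frac{(x_i-\rho(S))^2}8 .\tag{4}$$
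The integral here is nonnegative for either order of $S$ and $S'$, because $\rho$ is nonincreasing. Sum (4) over $i$ and apply (3). ∎

**Lemma 3.** *If $x\in D$ and $\Phi(x)\le\varepsilon^2/(8n^5)$, then $x$ is an $\varepsilon$-equilibrium.*

*Proof.* By Cauchy–Schwarz and Lemma 2,
$$\eta:=\|x-\mathbf 1\|_1\le\sqrt{2n\Phi(x)}\le\frac{\varepsilon}{2n^2}.$$
Suppose agent $i$ faces $s$, so that $s\ge M\ge 1$. By (2) and $b(n-1)=1$,
$$|b(s)-x_i|\le|s-(n-1)|+|1-x_i|\le\eta .$$
For $z\in[0,M]$, both $s/(z+s)^2$ and $C'(z)$ lie in $[0,1]$, so $|\mu(z,s)|\le1$. She therefore gains at most $\eta$ by deviating. Since $C(1)\le C'(1)$, her optimal utility is at least
$$u(1,s)\ge\frac1{n+\eta}-\frac{n-1}{n^2}\ge\frac{1-\eta}{n^2}\ge\frac1{2n^2}.$$
So her gain is at most $\varepsilon$ times her optimal utility. ∎

## 4. Entering $D$

Call a step $t\ge1$ a *switch* if $i_t\ne i_{t-1}$. Any other step $t\ge1$ leaves the profile unchanged and has $s_t=s_{t-1}$. The next lemma is deterministic.

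**Lemma 4.** *Consider three consecutive blocks of steps. Suppose that every agent moves in the first block, the second contains more than $k$ switches, and every agent moves in the third. Then the profile after the third block is in $D$.*

*Proof.* At a switch $t$, let $w$ be the mover's output before she moves. Then $w\le s_{t-1}$ and
$$s_t=F(s_{t-1})-w .$$
If $w\le M$, it follows that
$$s_t\ge\min\{M,\sqrt{Ms_{t-1}}\},\qquad\text{and}\qquad s_t=a\ \text{ if }s_{t-1}=0.\tag{5}$$
Indeed, if $s_{t-1}\le M$, then $s_t\ge b(s_{t-1})\ge\sqrt{Ms_{t-1}}$. Otherwise $s_t\ge F(M)-M=M$.

*Every $s_t$ is either $0$ or at least $\gamma$.* This holds for any sum of initial outputs, and hence for $s_0$. By (5) and $\gamma\le a<M$, it is preserved at a switch with $w\le M$. At a switch with $w>M$, the mover has never moved before, by Lemma 1(a), so $w$ is her initial output. There are two cases.

- If $b(w)>0$, then $s_t\ge F(w)-w=b(w)\ge\gamma$ by Lemma 1(c).
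- If $b(w)=0$, then every earlier mover faced at least $w$ and played $0$, by Lemma 1(b). So $s_t$ is a possibly empty sum of initial outputs.

This proves the claim.

After the first block all outputs are at most $M$, so (5) holds at every later switch. At the first switch of the second block, the claim and (5) give $s_t\ge\gamma$. After $j$ further switches, (5) gives
$$s_t\ge M(\gamma/M)^{2^{-j}},$$
which is at least $M/2$ for $j\ge k$. Thus $s_t\ge M/2$ throughout the third block.

Suppose that $s_t<M$ throughout the third block. By Lemma 1(a), each move in it produces at least $M/2$. Its last mover then faces at least $(n-1)M/2\ge M$, a contradiction. So some step of the third block has $s_t\ge M$. After that step the total is $F(s_t)\ge2M$, so the profile is in $D$, where it stays. ∎

## 5. Proof of the theorem

Put $\Lambda=\ln\frac{4n}{\varepsilon\delta}$ and $p=(n-1)L$. Starting at step $0$, take four consecutive blocks of lengths
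$$m_1=m_3=1+\lceil\Lambda/L\rceil,\qquad m_2=\lceil2(k+\Lambda)/p\rceil,\qquad m_4=\lceil32\Lambda/L\rceil .$$
Since $n\ge3$, their sum is at most $6+35\Lambda/L+3k/(nL)$. As $\Lambda/L>2$, this is below the threshold in the theorem. We show that each block fails with probability at most $\delta/4$.

*Blocks 1 and 3.* After the first step of a block, an agent who has not yet moved in it is selected with probability at least $L$ at each step. So the probability that some agent misses the block is at most $n(1-L)^{m_1-1}\le ne^{-\Lambda}\le\delta/4$.

*Block 2.* Each step is a switch with conditional probability at least $p$. So the number $N$ of switches satisfies $\mathbb E\,2^{-N}\le(1-p/2)^{m_2}\le e^{-k-\Lambda}$. By Markov's inequality, $\Pr[N\le k]\le2^ke^{-k-\Lambda}\le\delta/4$.

*Block 4.* Condition on any history in which the first three blocks succeed. By Lemma 4, the profile is now in $D$. In the sum in Lemma 2, all terms are nonnegative, and the previous mover's term is zero. Every other agent is selected with probability at least $L$. Hence
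$$\mathbb E\big[\Phi(x(t+1))\mid\text{past}\big]\le(1-L/4)\,\Phi(x(t)).$$
At the end of the block, therefore, $\mathbb E\,\Phi\le(n^3/8)e^{-8\Lambda}$. By Markov's inequality,
$$\Pr\Big[\Phi>\frac{\varepsilon^2}{8n^5}\Big]\le\frac{n^8}{\varepsilon^2}\,e^{-8\Lambda}\le\frac\delta4 .$$

So with probability at least $1-\delta$, the profile after block 4 is in $D$ and has $\Phi\le\varepsilon^2/(8n^5)$. Both properties persist, because $D$ is invariant and $\Phi$ never increases. Lemma 3 completes the proof. ∎

**Remark.** The same lemmas give the upper bound for best-case selection in [6, Theorem 4], again without $K$. After $2n+k+1$ round-robin steps the profile is in $D$. From then on, select the agent who lowers $\Phi$ the most. By Lemma 2, each step multiplies $\Phi$ by at most $1-\frac1{4n}$. So $O(n\log\frac n\varepsilon+\log\log\frac4\gamma)$ steps suffice.

The two-agent theorems, the lower bounds and the results on the adversarial discounted-sum process in [6] are separate statements and are not treated here.

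## Appendix: comparison with the parameter in [6]

This appendix is needed only to compare the theorem with (1).

The parameter $\gamma_G$ of [6, Lemma 13] is the minimum of $a$, the positive initial outputs, and the following numbers, where $w$ ranges over the initial outputs:

- $b(w+1)$, if $C'(0)=0$;
- $\frac{\kappa-w}4$ and $b\big(\frac{\kappa+w}2\big)$ for $w<\kappa:=1/C'(0)$, if $C'(0)>0$.

To prove $\gamma\ge\gamma_G$, it suffices to show $b(w)\ge\gamma_G$ for each initial output $w$ with $b(w)>0$. If $w=0$, then $b(w)=a$. If $0<w\le M$, then $b(w)\ge w$ by Lemma 1(a). Now let $w>M$. Lemma 1(b) gives $b(w)\ge b(w+1)$, which settles the case $C'(0)=0$. If $C'(0)>0$, then $b(w)>0$ forces $w<\kappa$, and Lemma 1(b) gives $b(w)\ge b(\frac{\kappa+w}2)$.

**The misprint.** The statement of that lemma prints $b(\frac{\kappa+w}4)$, whereas its proof derives $b(\frac{\kappa+w}2)$, as used above. The correction is necessary, as the following example shows.

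Take $n=3$, uniform selection and $x(0)=(5,0,0)$. Let $C'$ rise smoothly from $1/9$ to $2/9$ on $[0,h]$, where $h<1/4$, and be constant afterwards. Then $\kappa=9$ and $K=1$, and the printed values $b(7/2)$ and $b(9/4)$ do not depend on $h$. However, $0<b(5)<h$.

With probability $1/9$, the first two movers are agent 2 and then agent 1. Until she moves, agent 1 has negative utility. After her move, the total is at most $3\sqrt h$. Since $s<F(s)\le3\sqrt s$ for $0<s<9$, the total then stays below any fixed positive constant for $\Omega(\log\log\frac1h)$ steps as $h\to0$. A profile with a very small total is not a $\frac12$-equilibrium, because some agent earns at most $1/3$ and could earn nearly $1$. So for $\varepsilon=\frac12$ and $\delta<1/9$, no bound independent of $h$ can hold.
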